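# A short proof of the Hennessy–Milner theorem for impure simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bílková, van Ditmarsch, Kuznets and Randrianomentsoa proved that, on star-finite simplicial models, bisimilarity coincides with modal equivalence in a three-valued epistemic logic with atoms for "agent $a$ is alive". Their proof uses life trees to convert undefined formulas into true ones. We give a proof that needs no such conversion. Call two facets *compatible* if no formula is true at one and false at the other. A single minimal choice shows that compatibility is a bisimulation. The same argument shows that compatibility equals modal equivalence on arbitrary models, and that only one of the two models needs to be star-finite.

## 1. Previous results and what is new

The classical Hennessy–Milner theorem says that modally equivalent points of image-finite models are bisimilar ([5]; see [2, Theorem 2.24]). Its proof uses the fact that a distinguishing formula can be made true at whichever point one prefers, by negating it if necessary. This fails in the three-valued semantics of van Ditmarsch and Kuznets [3], where the negation of an undefined formula is undefined.

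Bílková, van Ditmarsch, Kuznets and Randrianomentsoa [1, Section 4] proved the theorem for this semantics, in the language with global atoms. Their proof of the hard direction has four stages.

1. Associate a labelled *life tree* with each formula, and show that the formula is defined exactly where its tree embeds in the model.
2. Prove a recursive criterion for non-embeddability.
3. Given $\varphi$ undefined at a facet, construct a formula that is false there and true wherever $\varphi$ is defined. This is a recursion on the depth of the tree, with an inner induction over adjacent facets.
4. Use these formulas in the classical argument.

This is the only earlier proof I know of; I have not compared the full text of the dissertation [7]. Related results do not remove the difficulty. The translation in [4] goes from the three-valued to the two-valued semantics, whereas a reduction to the classical theorem would need the opposite direction. Yang [8] proves a Hennessy–Milner theorem on impure complexes for a different, two-valued language. The many-valued results of Marti and Metcalfe [6] concern MTL-chains, which do not include the weak Kleene algebra used here.

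**What is new.** Section 3 proves the full theorem of [1] directly from the definitions. Stages 1–3 disappear, and stage 4 is replaced by an argument of about the length of the classical one. The hard direction uses no lemma and no induction on formulas or trees.

The new idea is to use compatibility, rather than modal equivalence, as the proposed bisimulation. One ingredient comes from [1]: their inner induction adds a conjunct only when it removes a facet at which the current conjunction is true. Our minimal choice is a compressed form of that device.

Section 4, which is not needed for the main proof, derives two strengthenings that are not in [1].

## 2. Definitions

The setting is that of [1]. Fix a finite set $A$ of agents and pairwise disjoint countable sets $P_a$ of *local atoms*, one for each $a\in A$. Each agent $a$ also serves as a *global atom*. The language $\mathcal L^+$ is
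$$\varphi ::= a \mid p_a \mid \neg\varphi \mid (\varphi\wedge\varphi) \mid \widehat K_a\varphi \qquad (a\in A,\ p_a\in P_a).$$

A *simplicial model* $\mathcal C$ consists of:

- a nonempty simplicial complex, that is, a family of nonempty finite sets of vertices (*simplexes*) that contains all singletons and is closed under nonempty subsets;
- a colouring $\chi$ of the vertices by agents that is injective on each simplex;
- a valuation $\ell$ assigning to each vertex $v$ a set $\ell(v)\subseteq P_{\chi(v)}$.

A *facet* is a maximal simplex. For a facet $X$, put $\chi(X)=\{\chi(v):v\in X\}$ and $\ell(X)=\bigcup_{v\in X}\ell(v)$. The *$a$-star* of $X$ is
$$S_a(X)=\{Y : Y\text{ is a facet and } a\in\chi(X\cap Y)\}.$$
It contains $X$ if $a\in\chi(X)$, and is empty otherwise. The model is *star-finite* if all its stars are finite. A facet is always understood together with its model, so we use the symbols $\chi,\ell,S_a$ for every model.

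At a facet $X$, each formula has one of three values: *true*, *false* or *undefined*. It is *defined* if it is true or false.

- The atom $a$ is always defined. It is true iff $a\in\chi(X)$.
- The atom $p_a$ is defined iff $a\in\chi(X)$. It is true iff $p_a\in\ell(X)$.
- The formula $\neg\varphi$ is defined iff $\varphi$ is defined. It is true iff $\varphi$ is false.
- The formula $\varphi\wedge\psi$ is defined iff both conjuncts are defined. It is true iff both are true.
- The formula $\widehat K_a\varphi$ is defined iff $\varphi$ is defined at some facet of $S_a(X)$. It is true iff $\varphi$ is true at some facet of $S_a(X)$.

Facets $X,X'$ are *modally equivalent* if every formula has the same value at both.

A *bisimulation* between $\mathcal C$ and $\mathcal C'$ is a nonempty relation $\mathcal B$ between their facets such that $X\mathcal BX'$ implies the following, for every $a\in A$.

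- **Atoms.** $\chi(X)=\chi(X')$ and $\ell(X)=\ell(X')$.
- **Forth.** For each $Y\in S_a(X)$ there is $Y'\in S_a(X')$ with $Y\mathcal BY'$.
- **Back.** For each $Y'\in S_a(X')$ there is $Y\in S_a(X)$ with $Y\mathcal BY'$.

Two facets are *bisimilar* if some bisimulation relates them.

We add one definition.

**Definition.** Facets $X,X'$ are *compatible*, written $X\approx X'$, if no formula is true at one and false at the other.

This relation is symmetric. If $X\not\approx X'$, then some formula is true at $X$ and false at $X'$, because negation exchanges truth and falsity.

## 3. The theorem and its proof

**Theorem 1.** *Let $X_0$ and $X_0'$ be facets of star-finite simplicial models $\mathcal C$ and $\mathcal C'$. The following are equivalent.*

1. *$X_0$ and $X_0'$ are bisimilar.*
2. *$X_0$ and $X_0'$ are modally equivalent.*
3. *$X_0$ and $X_0'$ are compatible.*

*The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for arbitrary models.*

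The equivalence of (1) and (2) is the main theorem of [1].

**Proof.** $(1)\Rightarrow(2)$. This is the usual induction on formulas, carried out for all pairs $X\mathcal BX'$ of a bisimulation at once. Atoms have equal values by **Atoms**, and the cases $\neg$ and $\wedge$ are immediate. By **Forth**, **Back** and the induction hypothesis, $\varphi$ takes the same set of values on $S_a(X)$ as on $S_a(X')$. This set determines the value of $\widehat K_a\varphi$.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. We show that $\approx$, as a relation between facets of $\mathcal C$ and facets of $\mathcal C'$, is a bisimulation. It contains $(X_0,X_0')$. Let $X\approx X'$.

**Atoms.** Global atoms are always defined, so $\chi(X)=\chi(X')$. The local atoms of the agents in this set are therefore defined at both facets, and so have the same value at both. No other atoms belong to $\ell(X)$ or $\ell(X')$. Hence $\ell(X)=\ell(X')$.

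**Forth.** Let $Y\in S_a(X)$. Call a formula a *candidate* if it is true at $Y$ and defined at some facet of $S_a(X')$. The atom $a$ is a candidate, since $a\in\chi(X)=\chi(X')$ gives $X'\in S_a(X')$. Choose a candidate $\xi$ that is true at as few facets of the finite set $S_a(X')$ as possible.

The formula $\widehat K_a\xi$ is true at $X$ and defined at $X'$. Since $X\approx X'$, it is true at $X'$. Thus $\xi$ is true at some $Y'\in S_a(X')$.

We claim that $Y\approx Y'$. Otherwise some $\psi$ is true at $Y$ and false at $Y'$. Then $\xi\wedge\psi$ is true at $Y$ and false, hence defined, at $Y'$. So it is a candidate. It is true only where $\xi$ is true, and unlike $\xi$ it is not true at $Y'$. This contradicts the choice of $\xi$.

**Back.** Exchange the roles of the two models. $\blacksquare$

**Why the minimal choice is used.** The classical proof conjoins one separating formula for each facet of $S_a(X')$. Here that conjunction may be undefined throughout the star.

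For example, let $Y$ be a triangle coloured $a,b,c$ at which $p_b$ and $p_c$ are true. Let $S_a(X')$ consist of an $ab$-edge at which $p_b$ is false and an $ac$-edge at which $p_c$ is false. Then $\widehat K_a(p_b\wedge p_c)$ is undefined at $X'$, so it cannot witness incompatibility. The minimal candidate $p_b$ does work, because $\widehat K_ap_b$ is false at $X'$.

**The Kripke version.** The theorem is also stated in [1, Section 5] for image-finite *partial epistemic models*, which have a partial equivalence relation $\sim_a$ for each agent and a valuation $L$. For a state $s$, put
$$\chi(s)=\{a:s\sim_a s\},\qquad \ell(s)=L(s)\cap\bigcup_{a\in\chi(s)}P_a,\qquad S_a(s)=\{t:s\sim_a t\}.$$
The clauses of Section 2 then become the Kripke semantics and the *life bisimulation* of [1]. The proof above applies word for word, with states in place of facets, so no translation between the two kinds of model is needed.

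## 4. Two strengthenings

**Theorem 2.**

*(a) In arbitrary simplicial models, compatible facets are modally equivalent. That is, if two facets differ on the value of some formula, then some formula is true at one and false at the other.*

*(b) Theorem 1 remains true if only one of the two models is star-finite.*

The two-valued analogue of (b) is folklore. Both parts follow from a relativized form of the **Forth** argument. For a set $\Phi$ of formulas, write $X\approx_\Phi X'$ if no member of $\Phi$ is true at one of $X,X'$ and false at the other.

**Lemma 3.** *Let $\Phi$ contain the global atoms and be closed under $\neg$ and $\wedge$. Let $X,X'$ be facets of arbitrary models, and let $a\in\chi(X')$. Suppose that:*

*(i) no formula $\widehat K_a\varphi$ with $\varphi\in\Phi$ is true at $X$ and false at $X'$;*

*(ii) as $\varphi$ ranges over $\Phi$, there are only finitely many distinct sets*
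$$T(\varphi)=\{Z\in S_a(X'):\varphi\text{ is true at }Z\}.$$

*Then for each $Y\in S_a(X)$ there is $Y'\in S_a(X')$ with $Y\approx_\Phi Y'$.*

**Proof.** Consider the formulas in $\Phi$ that are true at $Y$ and defined somewhere in $S_a(X')$. The atom $a$ is one of them. By (ii), we can choose one, $\xi$, for which $T(\xi)$ is minimal under inclusion. The formula $\widehat K_a\xi$ is true at $X$ and defined at $X'$, so by (i) there is $Y'\in T(\xi)$.

If $Y\not\approx_\Phi Y'$, some $\psi\in\Phi$ is true at $Y$ and false at $Y'$. Then $\xi\wedge\psi$ is among the formulas considered, and $T(\xi\wedge\psi)\subseteq T(\xi)\setminus\{Y'\}$. This contradicts minimality. $\blacksquare$

**Proof of Theorem 2(a).** Fix a finite set $Q$ of local atoms. Let $\Phi_n$ be the set of formulas of modal depth at most $n$ whose local atoms lie in $Q$. Its members are built by $\neg$ and $\wedge$ from *basic formulas*: the atoms in $A\cup Q$ and, if $n>0$, the formulas $\widehat K_a\psi$ with $\psi\in\Phi_{n-1}$.

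Identify two formulas if they have the same value at every facet of every model. Then each $\Phi_n$ has finitely many classes. Indeed, by induction on $n$, its basic formulas fall into a finite number $k$ of classes. The value of a member of $\Phi_n$ is a fixed function of the values of $k$ representatives, and there are at most $3^{3^k}$ such functions. In particular, condition (ii) of Lemma 3 always holds for $\Phi_n$.

We now show, by induction on $n$, that if $X\approx_{\Phi_n}X'$ then every member of $\Phi_n$ has the same value at $X$ and $X'$. It suffices to check the basic formulas.

Global atoms are always defined, so they have equal values and $\chi(X)=\chi(X')$. An atom in $Q$ is therefore undefined at both facets or defined at both. In either case its values agree.

Now let $n>0$ and $\psi\in\Phi_{n-1}$. If $a\notin\chi(X)$, then $\widehat K_a\psi$ is undefined at both facets. Otherwise apply Lemma 3 to $\Phi_{n-1}$, once in each direction. Every facet of either $a$-star is $\approx_{\Phi_{n-1}}$-related to a facet of the other. By the induction hypothesis, $\psi$ takes the same set of values on the two stars. So $\widehat K_a\psi$ has the same value at $X$ and $X'$.

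Every formula belongs to $\Phi_n$ for some $Q$ and $n$, which proves (a). $\blacksquare$

**Proof of Theorem 2(b).** By symmetry, assume that $\mathcal C'$ is star-finite. The proofs of **Atoms** and **Forth** for $\approx$ in Theorem 1 used no finiteness assumption on $\mathcal C$, so only **Back** remains.

Let $X\approx X'$ and $Y'\in S_a(X')$, so that $a\in\chi(X')=\chi(X)$. By **Forth** and part (a), each facet of $S_a(X)$ is modally equivalent to one of the finitely many facets of $S_a(X')$. Hence formulas have only finitely many distinct truth sets in $S_a(X)$. Lemma 3, applied with $\Phi=\mathcal L^+$ and with $X$ and $X'$ exchanged, gives $Y\in S_a(X)$ with $Y\approx Y'$. $\blacksquare$
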